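# A SHORT CONSTRUCTION OF WHITEHEAD MANIFOLDS WHICH COVER ONLY NON-COMPACT 3-MANIFOLDS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $W$ be a Whitehead manifold, that is, an irreducible, contractible open 3-manifold other than $\mathbf{R}^3$. Perelman's geometrization theorem (see [8]) implies that $W$ covers no compact 3-manifold, but for particular $W$ this can be seen by classical means. Myers [9] and Wright [19] found large classes of Whitehead manifolds which have no non-trivial covering translations at all. Tinsley and Wright [16] showed by counting that some Whitehead manifolds have such translations and yet cover no compact manifold. The main theorem of Myers [10, Theorem 6.1] is that there are *specific* manifolds of this kind, indeed uncountably many. We give a short proof of that theorem which makes no use of geometrization.

The proof in [10] analyzes a mapping class group. It draws on the uniqueness of strong plane sum decompositions, the finiteness theorems of Haken and Johannson, a theorem of Geoghegan and Mihalik [3], and the Seifert fibered space conjecture. Myers later gave three more proofs, each producing examples whose covering groups can only be cyclic. The one in [11] still needs the uniqueness of plane sums. Those in [13] and [14] use the end reductions of Brin and Thickstun [1]; the shorter of the two, [14], also needs poly-excellent tangles and graphs. (The examples in [13] and [14] are in addition $\mathbf{R}^2$-irreducible, which we do not claim for ours.)

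Like Myers, we embed the covering group in the infinite dihedral group, and like [11] and [13] we get injectivity from an argument of Wright. The simplification comes from the choice of example. We join solid tori and balls along a tree and tie a trefoil in every connecting tube. The surfaces that arise then fall into pieces so small that a piece with boundary can compress only if one of its boundary curves is null-homotopic, and the trefoils prevent compressions which run across several pieces. To construct an example and verify its properties we need only Dehn's lemma and the loop theorem, the irreducibility of handlebodies, elementary algebraic topology, and Whitehead's original curve.

Section 2 attaches a partially ordered set to $W$ and shows that covering translations act freely on its non-trivial elements. Section 3 gives the construction and deduces the main theorem from a description of this set, which is proved in Section 4. Section 5 exhibits the examples and tells uncountably many of them apart. Section 6, on which nothing else depends, gives a short proof of the general criterion of [10, Theorem 3.2 and Corollary 3.3].

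## 2. The General Method

Our reference for 3-manifolds is [5]. Submanifolds are piecewise linear, while compact sets and homeomorphisms are arbitrary. A loop is **essential** if it is not null-homotopic. In this section $W$ is any contractible open 3-manifold. Recall that every group of covering translations of $W$ is torsion free.

For compact subsets $A$ and $C$ of $W$ write $A\preceq C$ if there is a compact set $B\supseteq A\cup C$ such that every loop in $W-B$ which is null-homotopic in $W-C$ is also null-homotopic in $W-A$. This relation is transitive, and it holds when $A\subseteq C$. Write $A\sim C$ if $A\preceq C\preceq A$. The equivalence classes form a partially ordered set $\mathcal P(W)$ on which the homeomorphisms of $W$ act. It takes the place of the complex of end reductions in [13]. Call $C$ **trivial** if $C\sim\emptyset$.

**Lemma 2.1.** *Let $C\subseteq W$ be compact.*

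(1) *If $h$ is a homeomorphism isotopic to the identity, then $h(C)\sim C$.*

(2) *If $B$ is a 3-ball whose boundary misses $C$, then $C\sim C-B$. In particular, a compact set in the interior of a 3-ball is trivial.*

*Proof.* (1) Let $h_t$ be the isotopy. If a loop $\alpha$ misses the compact set $\bigcup_t h_t(C)$, then $h_t^{-1}\alpha$ is a homotopy in $W-C$ from $\alpha$ to $h^{-1}\alpha$. So $\alpha$ is null-homotopic in $W-C$ exactly when it is null-homotopic in $W-h(C)$.

(2) Since $\partial B$ is simply connected, a null-homotopy in $W-(C-B)$ of a loop outside $B$ can be cut off along $\partial B$. It then misses $C$. □

The next proof is a condensed form of Wright's ratchet and orbit arguments [19]. Compare [13, Theorem 4.1].

**Theorem 2.2.** *If $g$ is a non-trivial covering translation of $W$ and $g(C)\sim C$, then $C$ is trivial.*

*Proof.* Replacing $g$ by $g^2$, we may assume that $M=W/\langle g\rangle$ is orientable. Let $p:W\to M$ be the projection. Since $M$ has the homotopy type of a circle it is non-compact, and it has one end because $H^1_c(M)\cong H_2(M)=0$.

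Choose a compact $B\supseteq C\cup g(C)$ such that a loop outside $B$ is null-homotopic in $W-C$ if and only if it is null-homotopic in $W-g(C)$. Enlarge $B$ so that $K=p(B)$ is a submanifold with $M-K$ connected. Poincaré duality identifies $H_1(M)\to H_1(M,M-K)$ with $H^2_c(M)\to H^2(K)$, which factors through $H^2(M)=0$. Hence $\pi_1(M-K)$ maps onto $\pi_1(M)=H_1(M)$, and $p^{-1}(M-K)$ is connected.

Consider the open subsets
$$O_+=W-\bigcup_{i\ge0}g^i(B),\qquad O_-=W-\bigcup_{i\le0}g^i(B)$$
of $W-C$. A loop in $O_+$ bounds a singular disk in $W$, and this disk misses $g^k(C)$ for some $k>0$. By the choice of $B$ the loop is then null-homotopic in the complements of $g^{k-1}(C),\dots,g(C),C$ in turn. Similarly every loop in $O_-$ is null-homotopic in $W-C$. Since $O_+\cap O_-=p^{-1}(M-K)$ is connected, the same is true of every loop in $O_+\cup O_-$. The complement of $O_+\cup O_-$ is compact, because only finitely many of the sets $g^i(B)\cap g^j(B)$ with $i\ge0\ge j$ are non-empty. Thus $C$ is trivial. □

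## 3. The Construction and Main Theorem

Let $\Gamma$ be the tree with vertices $u_i,v_i$ and edges $u_iv_i$, $v_iv_{i+1}$, for $i\in\mathbf Z$. The $u_i$ are its **leaves**. For each vertex $v$ take a **block** $Q_v$, which is a solid torus if $v$ is a leaf and a 3-ball otherwise. For each edge $e$ join the two corresponding blocks by a 1-handle $Z_e=D^2\times[0,1]$, called a **tube**. The result is a non-compact handlebody $H$, on which the shift $i\mapsto i+1$ acts as a covering translation $\tau$.

**Construction 3.1.** *Take copies $H^n$ of $H$, $n\ge0$, with blocks $Q^n_v$ and tubes $Z^n_e$. Embed $H^n$ in $int\,H^{n+1}$, compatibly with $\tau$, so that:*

(1) *$Q^n_v\subseteq int\,Q^{n+1}_v$ for every vertex $v$.*

(2) *For a leaf $u$, the solid torus $Q^n_u$ is null-homotopic in $Q^{n+1}_u$ but lies in no 3-ball in $Q^{n+1}_u$.*

(3) *For an edge $e=vw$, the tube $Z^n_e$ lies in the interior of $Q^{n+1}_v\cup Z^{n+1}_e\cup Q^{n+1}_w$. The part of $Z^n_e$ lying in $Z^{n+1}_e$ is its middle third, and this is a regular neighborhood of an arc which joins the two end disks of $Z^{n+1}_e$ and is tied in a trefoil.*

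*Let $W=\bigcup H^n$.*

To produce such an embedding one places the blocks first and then runs thin tubes between them.

**Theorem 3.2.** *The manifold $W$ is a Whitehead manifold and an infinite cyclic covering space. Every non-trivial group of covering translations of $W$ is infinite cyclic.*

**Corollary 3.3.** *$W$ non-trivially covers a non-compact 3-manifold and covers no compact 3-manifold.*

*Proof.* A manifold non-trivially covered by $W$ has empty boundary and the homotopy type of a circle. Its third homology with $\mathbf Z_2$ coefficients vanishes, so it is not compact. □

Let $[i,j]$ be the path in $\Gamma$ from $u_i$ to $u_j$, with $[i,i]=\{u_i\}$. Let $\mathcal S$ be the set of finite unions of such paths, including the empty union, ordered by inclusion. Equivalently, $\mathcal S$ consists of the finite subgraphs $S$ in which every $v_i\in S$ has degree at least two. For any finite subgraph $S$ let $N^n(S)$ be the union of the blocks and tubes of $H^n$ indexed by $S$. This is a disjoint union of handlebodies, and $N^n(S)\subseteq int\,N^{n+1}(S)$.

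**Proposition 3.4.** *Sending $S$ to the class of $N^0(S)$ is an isomorphism of partially ordered sets $\mathcal S\to\mathcal P(W)$.*

We prove this in the next section.

*Proof of Theorem 3.2.* Each $H^n$ has the homotopy type of a graph, and by (2) its inclusion in $H^{n+1}$ is trivial on $\pi_1$. So $W$ is contractible. It is irreducible because every compact subset lies in a handlebody. The shift acts freely and properly discontinuously on each $H^n$, and hence on $W$.

Now apply Proposition 3.4. Since $W$ has non-trivial compact subsets, it is not $\mathbf R^3$. Every homeomorphism of $W$ induces an automorphism of $\mathcal S$. This permutes the minimal non-empty elements $\{u_i\}$, and so defines a permutation $\sigma$ of $\mathbf Z$. It takes $[i,j]$ to $[\sigma(i),\sigma(j)]$, because $[i,j]$ is the largest element containing no leaves other than $u_i$ and $u_j$. It preserves unions, because these are least upper bounds.

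For distinct $i,j,k$, the integer $j$ lies between $i$ and $k$ if and only if
$$[i,j]\subseteq[i,k]\cup[j,l]\quad\text{for every } l\ne j.$$
Indeed, if $j$ is between $i$ and $k$, then $[i,k]$ contains the path from $u_i$ to $v_j$, and $[j,l]$ contains the edge $v_ju_j$. If not, the inclusion fails for $l=j-1$ or for $l=j+1$.

So $\sigma$ preserves betweenness and has the form $i\mapsto\pm i+c$. We obtain a homomorphism from the homeomorphism group of $W$ to the infinite dihedral group $D_\infty$. Its kernel fixes the non-trivial class of $Q^0_{u_0}$, so by Theorem 2.2 it is injective on every group of covering translations. A non-trivial torsion free subgroup of $D_\infty$ is infinite cyclic. □

## 4. Compact Sets in $W$

Let $W$ be as in Construction 3.1. We saw above, without using Proposition 3.4, that it is contractible and irreducible.

Let $D^n_e$ be the middle cross-section of $Z^n_e$, and let $\mu^n_e=\partial D^n_e$. The closure $J^n_e$ of $Z^{n+1}_e-Z^n_e$ is a trefoil exterior. It meets $H^n$ in an annulus with core $\mu^n_e$ and meets $\partial H^{n+1}$ in an annulus with core $\mu^{n+1}_e$. These two curves are parallel meridians on the torus $\partial J^n_e$.

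**Lemma 4.1.** *Let $n\ge0$.*

(1) *For every leaf $u$, the torus $\partial Q^n_u$ is $\pi_1$-injective in $W-int\,Q^0_u$.*

(2) *For every $S\in\mathcal S$ and every edge $e$ of $S$, the curve $\mu^n_e$ is essential in $W-int\,N^0(S)$.*

*Proof.* (1) Compressing either boundary torus of the shell $Q^{k+1}_u-int\,Q^k_u$ would give a 3-ball in $Q^{k+1}_u$ containing $Q^k_u$. So by the loop theorem and van Kampen's theorem the shells making up $Y^m=Q^m_u-int\,Q^0_u$, and their boundary tori, are $\pi_1$-injective in $Y^m$. The rest of $H^m$ is attached to $Y^m$ along a disk, so they are $\pi_1$-injective in $H^m-int\,Q^0_u$. Let $m\to\infty$.

(2) The curves $\mu^n_e$ are all homotopic in $W-int\,N^0(S)$. If they are null-homotopic there, then by Dehn's lemma $\mu^0_e$ bounds a proper disk there. Together with $D^0_e$ this disk forms a 2-sphere. Choose $[i,j]\subseteq S$ containing $e$. The sphere meets $N^0([i,j])$ only in $D^0_e$, so it separates $Q^0_{u_i}$ from $Q^0_{u_j}$. One of these solid tori then lies inside a 3-ball and is trivial, contrary to (1). □

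The next lemma is the only place where the knotting of the tubes is used. It plays the role of the disk busting criterion of [14, Section 5].

**Lemma 4.2.** *Let $S\in\mathcal S$, let $C\subseteq int\,N^n(S)$ be compact, and let $N=N^{n+1}(S)$. Assume that:*

(a) *For every edge $e$ of $S$, the curve $\mu^{n+1}_e$ is essential in $N-C$.*

(b) *For every leaf $u$ which is isolated in $S$, the torus $\partial Q^{n+1}_u$ is $\pi_1$-injective in $N-C$.*

*Then $C\sim N$.*

*Proof.* Let $Y$ be either $N-C$ or $W-int\,N$. We show that $\partial N$ is $\pi_1$-injective in $Y$. Van Kampen's theorem then makes $W-int\,N$ $\pi_1$-injective in $W-C$. This gives $N\preceq C$, and $C\preceq N$ holds by inclusion.

For each edge $e$ of $S$ let $J_e\subseteq Y$ be $J^n_e$ in the first case and $J^{n+1}_e$ in the second. The torus $\partial J_e$ is the union of an annulus $A_e\subseteq\partial N$ with core $\mu^{n+1}_e$ and an annulus $A'_e$ which is proper in $Y$. Removing the interiors of the $A_e$ cuts $\partial N$ into **pieces**, one for each vertex of $S$. Each piece is a torus, a torus with one hole, an annulus, or a pair of pants.

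*Every piece is $\pi_1$-injective in $Y$.* For a torus this is (b) or Lemma 4.1(1). If another piece were not, then by the loop theorem one of its essential simple closed curves would bound a disk in $Y$. That curve is either parallel to a boundary circle of the piece or non-separating in a torus with one hole. In the latter case the boundary circle is the commutator of the curve with another loop. Either way some $\mu^{n+1}_e$ is null-homotopic in $Y$, contrary to (a) or Lemma 4.1(2).

Since no piece is a disk, the $A_e$ and $A'_e$ are $\pi_1$-injective in $Y$ as well. The $A'_e$ split $Y$ into the $J_e$ and a remainder $Y_0$.

Now let $\alpha$ be a loop in $\partial N$ which is null-homotopic in $Y$. Homotop it in $\partial N$ so that it crosses the circles $\partial A_e=\partial A'_e$ as few times as possible. If there are no crossings, then $\alpha$ lies in a piece or in an $A_e$, and so is null-homotopic in $\partial N$. Otherwise the crossings cut $\alpha$ into paths. By the normal form theorem for graphs of groups [15], one of these paths, $\beta$, is homotopic rel endpoints into some $A'_e$, by a homotopy in $J_e$ or in $Y_0$.

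Suppose the endpoints of $\beta$ lie on the same circle of $\partial A_e$. Then $\beta$ is homotopic rel endpoints into that circle in $Y$. By $\pi_1$-injectivity the same holds within the piece or annulus containing $\beta$, which contradicts minimality.

Suppose they lie on different circles. These circles belong to different pieces, so $\beta$ runs across $A_e$. Closing it up by the homotopic path in $A'_e$ gives a loop on $\partial J_e$ which has intersection number $\pm1$ with a meridian and is null-homotopic in $J_e$. This is impossible, since the trefoil is knotted. □

*Proof of Proposition 3.4.* If $S\subseteq S'$, then $N^0(S)\preceq N^0(S')$. If $S\not\subseteq S'$, then $S$ has an edge $e$ or a leaf $u$ which is not in $S'$. For $n\ge1$ consider the curve $\mu^n_e$, or a meridian of $Q^n_u$ lying on $\partial H^n$. It bounds a disk missing $N^0(S')$, but by Lemma 4.1 it is essential in $W-N^0(S)$. For large $n$ it misses any given compact set. So $N^0(S)\not\preceq N^0(S')$.

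It remains to show that every class occurs. Lemmas 4.1 and 4.2 give $N^0(S)\sim N^{n+1}(S)$ for $S\in\mathcal S$ and $n\ge1$. Given a class, choose a representative $C$, an integer $n\ge1$, and a finite subgraph $S$ of $\Gamma$ with $C\subseteq int\,N^n(S)$. Make these choices so that the total number of vertices and edges of $S$ is least. Put $N=N^{n+1}(S)$. It suffices to check that $S\in\mathcal S$ and that (a) and (b) hold.

Suppose (a) fails for $e$. By Dehn's lemma $\mu^{n+1}_e$ bounds a proper disk in $N-C$. Since $N$ is irreducible, an isotopy of $N$ fixed on $\partial N$ carries this disk to $D^{n+1}_e$, and so moves $C$ off $D^{n+1}_e$. A further isotopy of $W$, retracting the two halves of the tube, moves $C$ into $int\,N^{n+1}(S-e)$. By Lemma 2.1(1) this contradicts minimality. So (a) holds. In particular no $v_i$ has degree one in $S$, since the curve around its one tube would bound a disk in $\partial N$.

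Suppose $v$ is an isolated vertex of $S$ which is either some $v_i$ or a leaf for which (b) fails. Then $C\cap Q^{n+1}_v$ lies in the interior of a 3-ball in $Q^{n+1}_v$; in the second case the ball is obtained by cutting along a compressing disk. By Lemma 2.1(2) we may discard this part of $C$ and delete $v$, again contradicting minimality. So $S\in\mathcal S$ and (b) holds. □

## 5. Specific Examples

**Theorem 5.1 (Myers).** *One can explicitly describe uncountably many pairwise non-homeomorphic Whitehead manifolds, each of which is a non-trivial covering space of a non-compact 3-manifold and covers no compact 3-manifold.*

*Proof.* For one example, let $Q^n_u$ be a regular neighborhood of the Whitehead curve in $Q^{n+1}_u$ for every $n$. This curve is null-homotopic and lies in no 3-ball in the solid torus [18], so Theorem 3.2 and Corollary 3.3 apply.

For uncountably many, let $\Pi$ be a non-empty set of odd primes. Let $p_0,p_1,\dots$ be a sequence in $\Pi$ taking each value infinitely often, say by listing successive initial segments of $\Pi$. At the $n$th stage tie a local $(2,p_n)$ torus knot in the Whitehead curve. Let $X_p$ denote the exterior of the $(2,p)$ torus knot. The shell $Q^{n+1}_u-int\,Q^n_u$ is now the union, along incompressible tori, of a Whitehead link exterior, a product (pair of pants)$\,\times S^1$, and $X_{p_n}$. Its boundary is incompressible, so condition (2) of Construction 3.1 still holds. Choose the tubes of $H^n$ to miss these copies of $X_{p_n}$, and call the resulting manifold $W_\Pi$. We show that it determines $\Pi$.

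Call an odd prime $p$ **visible** if, for some $C$ representing a minimal non-trivial class, the complement of every compact set contains a copy of $X_p$ which is $\pi_1$-injective in $W_\Pi-C$. This is a topological property of $W_\Pi$. The condition on $C$ depends only on its class, so by Proposition 3.4 we may take $C=Q^0_u$ for a leaf $u$. The proof of Lemma 4.1(1) then shows that every $p\in\Pi$ is visible.

Conversely, let $p$ be visible. The group $\pi_1(W_\Pi-int\,Q^0_u)$ is the increasing union of the groups $\pi_1(Y^m)$, since the other solid tori of $H^m$ contract in $H^{m+1}-Q^0_u$. So the non-abelian group $G=\pi_1(X_p)=\langle a,b:a^2=b^p\rangle$ embeds in some $\pi_1(Y^m)$.

We use the following theorem of Jaco and Shalen [6, Theorem VI.1.6]. In the fundamental group of an orientable Haken manifold bounded by tori, a non-abelian centralizer of a non-trivial element is conjugate into the group of a Seifert fibered piece of the torus decomposition. The Seifert fibered pieces of $Y^m$ are the products above and copies of $X_q$ with $q\in\Pi$. Since $b^p$ is central in $G$, the group $G$ embeds in a central extension of $F$, where $F=\mathbf Z*\mathbf Z$ or $F=\mathbf Z_2*\mathbf Z_q$ with $q\in\Pi$.

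The image of $G$ in $F$ is not cyclic, since $G$ is not abelian. Centralizers of non-trivial elements of $F$ are cyclic, so $b^p$ maps to $1$. The element $b$ does not, since it is not central in $G$. Thus $F$ has an element of order $p$, and $p=q\in\Pi$. □

## 6. Mapping Class Groups

We finish with the criterion through which the examples of [10] were obtained. Write $\mathcal H(X)$ for the group of isotopy classes of orientation preserving homeomorphisms of $X$. Let $V$ be an irreducible, contractible 3-manifold bounded by two planes. In this section $W$ is the universal cover of the orientable manifold formed by gluing these planes together. Thus $W$ is a chain of copies $V_i$ of $V$ meeting along planes $E_i$.

**Theorem 6.1.** *Assume that:*

(1) *No $E_i$ bounds a half-space $\mathbf R^2\times[0,\infty)$ in $W$.*

(2) *Every element of $\mathcal H(W)$ has a representative preserving $\bigcup E_i$.*

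(3) *$\mathcal H(V)$ has finite exponent $L$.*

*Then every non-trivial torsion free subgroup $G$ of $\mathcal H(W)$ has either a non-trivial normal abelian subgroup or a subgroup of index at most two which maps onto $\mathbf Z$. Moreover, every non-trivial group of covering translations of $W$ is infinite cyclic, so $W$ covers no compact 3-manifold.*

The collar argument below follows [10, Lemma 3.4], and the use of Wright's method on isotopy classes follows [12].

*Proof.* Let $\mathcal K\subseteq\mathcal H(W)$ consist of the classes having a representative $f$ which preserves each $V_i$. Let $\mathcal A\subseteq\mathcal K$ consist of those for which $f$ can be chosen with every $f|V_i$ isotopic to the identity. By (2) both subgroups are normal, and $\mathcal H(W)/\mathcal K$ is a quotient of a subgroup of $D_\infty$. By (3) the $L$th power of any element of $\mathcal K$ lies in $\mathcal A$.

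Choose disjoint proper bicollars $E_i\times[-1,1]$ and identify each $E_i$ with $\mathbf R^2$. A **twist** is a homeomorphism of $W$ which is the identity outside the bicollars and rotates each level $E_i\times\{s\}$ about the origin. We claim that every element of $\mathcal A$ is represented by a twist.

By uniqueness of collars we may assume that its representative $f$ is a product on slightly larger bicollars. Outside the open bicollars there is then an isotopy $f_t$ from $f_0=\mathrm{id}$ to $f_1=f$. Extend $f_t$ over the bicollars by letting it act on level $s$ as $f_{\max(t,1-|s|)}$ acts on the level $\pm1$ of the same sign. At $s=0$ both signs give $f|E_i$. The extended $f_0$ is isotopic to $f$, and on each bicollar it is a loop of homeomorphisms of $\mathbf R^2$ based at the identity. By Kneser's theorem [7] the inclusion of $SO(2)$ in the group of orientation preserving homeomorphisms of $\mathbf R^2$ is a homotopy equivalence. So these loops can be deformed to loops of rotations, which proves the claim. Twists commute, so $\mathcal A$ is abelian.

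If $G$ has infinite image in $\mathcal H(W)/\mathcal K$, then a subgroup of index at most two maps onto $\mathbf Z$. Otherwise $G\cap\mathcal K$ is non-trivial, and taking $L$th powers shows that the normal abelian subgroup $G\cap\mathcal A$ is non-trivial.

For the last statement, recall that every proper plane in $\mathbf R^3$ bounds a half-space [4], so $W$ is not $\mathbf R^3$ by (1). An irreducible, contractible open 3-manifold all of whose compact subsets are trivial is $\mathbf R^3$ [2], [17]. So $W$ has a non-trivial compact subset $C$. Enlarge $C$ so that it meets each bicollar in a round cylinder about the origin or not at all. Then every twist preserves $C$.

By Lemma 2.1(1) and Theorem 2.2 no non-trivial covering translation represents an element of $\mathcal A$. Taking $L$th powers, none represents an element of $\mathcal K$. Hence the orientation preserving subgroup of a covering group embeds in $\mathcal H(W)/\mathcal K$. The covering group is therefore virtually cyclic and torsion free, and so it is cyclic. □

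## References

1. M. Brin and T. Thickstun, *Open, irreducible 3-manifolds which are end 1-movable*, Topology 26 (1987), 211–233.
2. C. H. Edwards, *Open 3-manifolds which are simply connected at infinity*, Proc. Amer. Math. Soc. 14 (1963), 391–395.
3. R. Geoghegan and M. Mihalik, *The fundamental group at infinity*, Topology 35 (1996), 655–669.
4. O. G. Harrold and E. E. Moise, *Almost locally polyhedral spheres*, Ann. of Math. 57 (1953), 575–578.
5. J. Hempel, *3-Manifolds*, Ann. of Math. Studies 86, Princeton, 1976.
6. W. Jaco and P. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 21 (1979), no. 220.
7. H. Kneser, *Die Deformationssätze der einfach zusammenhängenden Flächen*, Math. Z. 25 (1926), 362–372.
8. J. Morgan and G. Tian, *The Geometrization Conjecture*, Clay Math. Monographs 5, Amer. Math. Soc., 2014.
9. R. Myers, *Contractible open 3-manifolds which are not covering spaces*, Topology 27 (1988), 27–35.
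10. R. Myers, *Contractible open 3-manifolds which non-trivially cover only non-compact 3-manifolds*, Topology 38 (1999), 85–94; arXiv:math/9606225.
11. R. Myers, *Contractible open 3-manifolds with free covering translation groups*, arXiv:math/9612214.
12. R. Myers, *On covering translations and homeotopy groups of contractible open $n$-manifolds*, Proc. Amer. Math. Soc. 128 (2000), 1563–1566.
13. R. Myers, *End reductions and covering translations of contractible open 3-manifolds*, arXiv:math/0209397.
14. R. Myers, *The complex of end reductions of a contractible open 3-manifold: constructing 1-dimensional examples*, arXiv:math/0405380.
15. P. Scott and C. T. C. Wall, *Topological methods in group theory*, London Math. Soc. Lecture Note Ser. 36 (1979), 137–203.
16. F. Tinsley and D. Wright, *Some contractible open manifolds and coverings of manifolds in dimension three*, Topology Appl. 77 (1997), 291–301.
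17. C. T. C. Wall, *Open 3-manifolds which are 1-connected at infinity*, Quart. J. Math. Oxford (2) 16 (1965), 263–268.
18. J. H. C. Whitehead, *A certain open manifold whose group is unity*, Quart. J. Math. Oxford 6 (1935), 268–279.
19. D. Wright, *Contractible open manifolds which are not covering spaces*, Topology 31 (1992), 281–291.
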